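\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{exe}{Example}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hf}{\tfrac{1}{2}}

\title{A short proof of the Burdzy--Pitman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the following theorem of Cichomski and Petrov, conjectured by Burdzy and Pitman: if $X$ and $Y$ are independent and both are conditional probabilities of the same event, then for $\frac12<\delta\le 1$
$$\P(|X-Y|\ge\delta)\ \le\ 2\delta(1-\delta).$$
The argument uses only the basic properties of conditional expectation and needs no approximation or case analysis. The sharp bound $2k(n-k)$ for the number of large degree differences in a bipartite graph is a special case.
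\end{abstract}

\section{Introduction}

Consider an event $A$ in a probability space $(\Omega,\mathcal F,\P)$, two $\sigma$-fields $\mathcal G,\mathcal H\subset\mathcal F$, and the $[0,1]$-valued random variables
$$X=\E(\one_A\,|\,\mathcal G),\qquad Y=\E(\one_A\,|\,\mathcal H).$$
Any pair $(X,Y)$ arising in this way is called \emph{coherent}. One may think of $X$ and $Y$ as the opinions of two differently informed experts about $A$. We write $\mathcal C_{\mathcal I}$ for the class of coherent pairs, on arbitrary probability spaces, in which $X$ and $Y$ are independent. This is the case, in particular, whenever $\mathcal G$ and $\mathcal H$ are independent.

For $\delta\in(\frac12,1]$, Burdzy and Pal \cite{BPal} showed that the largest value of $\P(|X-Y|\ge\delta)$ over all coherent pairs is $\frac{2(1-\delta)}{2-\delta}$; see \cite{CO} for another proof. Burdzy and Pitman \cite{BP} conjectured the corresponding value under independence, and their conjecture was confirmed by Cichomski and Petrov \cite{CP}.

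\begin{thm}\label{main}
Let $\delta\in(\frac12,1]$. Every $(X,Y)\in\mathcal C_{\mathcal I}$ satisfies
\begin{equation}\label{prob}
\P(|X-Y|\ge\delta)\ \le\ 2\delta(1-\delta),
\end{equation}
and equality holds for some $(X,Y)\in\mathcal C_{\mathcal I}$.
\end{thm}

In \cite{CP} this is derived from the following result on degree sequences.

\begin{thm}\label{graph}
Suppose that $(U,V,E)$ is a bipartite graph with $|U|=|V|=n$, and that $\frac n2<k\le n$. Then
\begin{equation}\label{deg}
\#\big\{(u,v)\in U\times V:\ |\deg(u)-\deg(v)|\ge k\big\}\ \le\ 2k(n-k).
\end{equation}
\end{thm}

The proof in \cite{CP}, which is the only earlier one we know, starts from a lemma on ordered degree sequences in the spirit of Erd\H{o}s et al.\ \cite{ECRS}. An optimization over the indices supplied by that lemma leaves four cases, and these give (\ref{deg}). To reach (\ref{prob}), the pair $(X,Y)$ is then discretized and approximated by random graphs, with errors controlled by Hoeffding's inequality. An analogue of (\ref{deg}) for non-bipartite graphs is studied by Onishchenko \cite{O}.

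We prove (\ref{prob}) directly, by testing the definition of coherence against the conditional probabilities of the event $\{X-Y\ge\delta\}$ given $X$ and given $Y$. Testing against functions of $X$ and of $Y$ is a known method. Indicator functions lead to the coherence criteria of Gutmann et al.\ \cite{GKRS} and Dawid et al.\ \cite{DDM}, and general bounded functions are the trading schemes of Arieli et al.\ \cite{ABST}. The separate treatment of the two signs of $X-Y$ appears in Pitman's proof of the weaker bound $2(1-\delta)$, reproduced in \cite{BP}, and also in \cite{CP}. The bilinear expression in our last step is the one maximized in two of the four cases of \cite{CP}. Our contribution is the choice of test functions, which removes the ordering and the approximation, and the choice of parameters in (\ref{ab}), which removes the cases. No result from these papers is used in the proofs.

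Section 2 contains the proof of Theorem \ref{main}. In Section 3 we obtain Theorem \ref{graph} by applying it to a uniformly chosen pair of vertices.

\section{Probability of a large difference between independent opinions}

Fix $\delta\in(\frac12,1]$ and $(X,Y)\in\mathcal C_{\mathcal I}$, with $A,\mathcal G,\mathcal H$ as above. Relations between random variables are understood to hold almost surely. Since $X$ and $Y$ lie in $[0,1]$,
\begin{equation}\label{corner}
D:=\{X-Y\ge\delta\}\ \subset\ \{X>\hf\}\cap\{Y<\hf\}.
\end{equation}
We first estimate the probability of this one-sided event.

\begin{lemma}\label{onesided}
If $a>0$ satisfies $\P(X>\frac12)\le a$ and $\P(Y<\frac12)\le a$, then $\P(D)\le a(1-\delta)$.
\end{lemma}

\noindent\textit{Proof}: Put
$$p=\P(D),\qquad f=\E(\one_D\,|\,X),\qquad g=\E(\one_D\,|\,Y).$$
The variables $f$ and $g$ are independent, and both have mean $p$. By (\ref{corner}) and independence, $0\le f\le\P(Y<\frac12)\le a$ and $0\le g\le \P(X>\frac12)\le a$. Hence $f-fg/a$ is at least $0$ and at least $f-g$, so
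$$\one_A(f-g)\ \le\ f-fg/a.$$
As $f$ is $\mathcal G$-measurable, we have $\E(X\one_D)=\E(Xf)=\E(\one_Af)$. In the same way, $\E(Y\one_D)=\E(\one_Ag)$. Therefore
$$\delta p\ \le\ \E\big[(X-Y)\one_D\big]\ =\ \E\big[\one_A(f-g)\big]\ \le\ \E\big[f-fg/a\big]\ =\ p-p^2/a,$$
which gives $p\le a(1-\delta)$. \qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}}: Let
\begin{equation}\label{ab}
a=\max\big\{\delta,\ \P(X>\hf),\ \P(Y<\hf)\big\},\qquad
b=\max\big\{\delta,\ \P(Y>\hf),\ \P(X<\hf)\big\}.
\end{equation}
Lemma \ref{onesided} gives $\P(D)\le a(1-\delta)$. By (\ref{corner}) and independence we also have $\P(D)\le \P(X>\frac12)\,\P(Y<\frac12)$, and each factor of this product is at most $a$. Thus
$$\P(X-Y\ge\delta)\ \le\ a\cdot\min\big\{1-\delta,\ \P(Y\le\hf),\ \P(X\ge\hf)\big\}\ =\ a(1-b).$$
Exchanging $X$ and $Y$ exchanges $a$ and $b$, so $\P(Y-X\ge\delta)\le b(1-a)$. Since $a,b\ge\delta>\frac12$, we conclude that
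\begin{align*}
\P(|X-Y|\ge\delta)\ &\le\ a(1-b)+b(1-a)\ =\ \hf-2\big(a-\hf\big)\big(b-\hf\big)\\
&\le\ \hf-2\big(\delta-\hf\big)^2\ =\ 2\delta(1-\delta).
\end{align*}
This is (\ref{prob}). Equality is attained in the following example, taken from \cite{BP}. \qed

\begin{exe}\label{sharp}
Take independent events $G$ and $H$, each of probability $\delta$, and let $A=G\cap H$, $\mathcal G=\sigma(G)$, $\mathcal H=\sigma(H)$. Then $X=\delta\one_G$ and $Y=\delta\one_H$ are independent. We have $|X-Y|\ge\delta$ if and only if exactly one of $G$ and $H$ occurs, which has probability $2\delta(1-\delta)$.
\end{exe}

\section{Proof of the bound for bipartite graphs}

\noindent\textbf{Proof of Theorem \ref{graph}}: Give $\Omega=U\times V$ the uniform probability measure, and let $A=E\subset\Omega$ be the set of edges. Let $\mathcal G$ and $\mathcal H$ be the independent $\sigma$-fields generated by the first and the second coordinate. Then
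$$X(u,v)=\frac{\deg(u)}{n},\qquad Y(u,v)=\frac{\deg(v)}{n}.$$
Inequality (\ref{prob}) with $\delta=k/n$, multiplied by $n^2$, is (\ref{deg}). \qed

\bigskip

For integer $k$, the bound (\ref{deg}) is attained by the graph given in \cite{CP}, namely $K_{k,k}$ with $n-k$ isolated vertices added on each side. This is Example \ref{sharp} with $\delta=k/n$.

We finish with the combinatorial meaning of Lemma \ref{onesided}. Suppose that $t$ disjoint pairs $(u,v)$ satisfy $\deg(u)-\deg(v)\ge k$, and let $S\subset U$ and $T\subset V$ be their vertex sets. The edges between $S$ and $T$ cancel in the difference below, so
$$kt\ \le\ \sum_{u\in S}\deg(u)-\sum_{v\in T}\deg(v)\ \le\ |S|\cdot|V\setminus T|\ =\ t(n-t).$$
Hence a matching formed by such pairs has size at most $n-k$. This is dual to Lemma 2.1 of \cite{CP}, which finds $n-k$ vertices meeting all such pairs. Our lemma performs the same count for the \emph{fractional} matching that gives each such pair the weight $\frac{1}{an}$. Uniform weights make sense on any probability space, which is why no discretization is needed.

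\begin{thebibliography}{9}

\bibitem{ABST}
I.~Arieli, Y.~Babichenko, F.~Sandomirskiy and O.~Tamuz.
Feasible joint posterior beliefs.
\emph{Journal of Political Economy}, 129, 2021.

\bibitem{BPal}
K.~Burdzy and S.~Pal.
Can coherent predictions be contradictory?
\emph{Advances in Applied Probability}, 53, 2021.

\bibitem{BP}
K.~Burdzy and J.~Pitman.
Bounds on the probability of radically different opinions.
\emph{Electronic Communications in Probability}, 25, 2020.

\bibitem{CO}
S.~Cichomski and A.~Os\k{e}kowski.
Contradictory predictions with multiple agents.
arXiv:2211.02446, 2022.

\bibitem{CP}
S.~Cichomski and F.~Petrov.
A combinatorial proof of the Burdzy--Pitman conjecture.
\emph{Electronic Communications in Probability}, 28, 2023. Numbering follows arXiv:2204.07219.

\bibitem{DDM}
A.~P.~Dawid, M.~H.~DeGroot and J.~Mortera.
Coherent combination of experts' opinions.
\emph{Test}, 4, 1995.

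\bibitem{ECRS}
P.~Erd\H{o}s, G.~Chen, C.~C.~Rousseau and R.~H.~Schelp.
Ramsey problems involving degrees in edge-colored complete graphs of vertices belonging to monochromatic subgraphs.
\emph{European Journal of Combinatorics}, 14, 1993.

\bibitem{GKRS}
S.~Gutmann, J.~H.~B.~Kemperman, J.~A.~Reeds and L.~A.~Shepp.
Existence of probability measures with given marginals.
\emph{The Annals of Probability}, 19, 1991.

\bibitem{O}
S.~D.~Onishchenko.
Maximum spread of vertex degrees in a simple graph.
arXiv:2509.21429, 2025.

\end{thebibliography}

\end{document}
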